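\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{code}[theorem]{Code}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dgraph}{d_{\mathrm{graph}}}
\newcommand{\Clines}{C_{\mathrm{Lines}}}
\newcommand{\Ccliques}{C_{\mathrm{Cliques}}}

\title{Optimal Error-Correcting Graph Codes from Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph code has relative distance $\delta$ if no two of its $n$-vertex graphs can be made equal by deleting fewer than $\delta n$ vertices. Kopparty, Potukuchi, and Sha gave strongly explicit graph codes of positive rate for every $\delta<1$, and Chen, Cheraghchi, and Shagrithaya raised the rate to $(1-\sqrt{\delta})^4-o(1)$. We give a shorter proof, which also yields better codes. We obtain
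\begin{enumerate}
\item Strongly explicit graph codes with the optimal rate $(1-\delta)^2-o(1)$.
\item Strongly explicit linear spaces of dimension $\Omega(s^2)$ in which no nonzero graph has a clique or an independent set of size $s$, for $1024\sqrt n\le s\le n$. The dimension is optimal up to a constant factor.
\end{enumerate}
Both codes write the symbols of an ordinary codeword, as small graphs, on the lines of a grid. The proof of the first result consists of one union bound, one use of Chebyshev's inequality, and a count of the roots of a polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about codes whose codewords are graphs, and in which a single error may alter all the edges at one vertex.

\medskip
\noindent{\bf Definition: (Graph distance)\quad} For graphs $G,H$ on $[n]$, let $\dgraph(G,H)$ be the least number of vertices that meet every edge of the symmetric difference of $G$ and $H$.
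\medskip

Thus a linear space of graphs has large distance exactly when none of its nonzero members has a large independent set. This ties the subject to explicit Ramsey graphs. The metric is due to Yohananov and Yaakobi~\cite{YY19}, and codes for it are an instance of the general graph codes of Alon, Gujgiczer, K\"orner, Milojevi\'c, and Simonyi~\cite{AGKMS23}.

\subsection{Rate versus distance and earlier constructions}

We measure a code $C$, always a linear space of simple graphs on $[n]$, as follows.
\begin{itemize}
\item \textbf{Rate.} $R=\dim_{\F_2}C/\binom n2$.
\item \textbf{Distance.} The minimum $d$ of $\dgraph$ over pairs of distinct codewords. The relative distance is $\delta=d/n$.
\end{itemize}
A family of codes is \emph{explicit} if a basis can be written down in time $\poly(n)$. It is \emph{strongly explicit} if, given the parameters, the index of a basis graph, and two vertices, adjacency can be decided in time $\poly(\log n)$.

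A Singleton-type bound~\cite{YY19} gives $R\le(1-\delta)^2+o(1)$. Kopparty, Potukuchi, and Sha~\cite{KPS25} showed that random linear codes attain it. Their main theorem provides explicit codes of positive rate for every $\delta<1$, and they asked for explicit codes with the optimal rate. Chen, Cheraghchi, and Shagrithaya~\cite{CCS25} made the best tradeoff of~\cite{KPS25} strongly explicit. They also reached the optimal rate in the bipartite version of the problem, but not for general graphs. Table~\ref{table:rates} lists these results. For codes of constant distance, a different regime, see~\cite{YEY20,Zab26}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\textbf{Source} & \textbf{Rate, up to $o(1)$} & \textbf{Construction}\\ \hline
\cite{YY19} & $1-2\delta$, for $\delta<1/2$ & explicit\\
\cite{KPS25} & $(1-\delta)^2$ & random\\
\cite{KPS25} & $(1-\delta^{1/2})^4$ & quasi-polynomial time\\
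\cite{KPS25} & $(1-\delta^{1/3})^6$ & explicit\\
\cite{KPS25} & $(1-\delta^{1/4})^8$ & strongly explicit\\
\cite{CCS25} & $(1-\delta^{1/2})^4$ & strongly explicit\\
Theorem~\ref{thm:main} & $(1-\delta)^2$ & strongly explicit
\end{tabular}
\caption{Binary graph codes of constant relative distance $\delta$.}
\label{table:rates}
\end{table}

\subsection{Results}

\begin{theorem}\label{thm:main}
Fix a rational $\delta\in(0,1)$. For all sufficiently large $n$ there is a strongly explicit linear graph code on $n$ vertices with relative distance greater than $\delta$ and rate at least
\[
(1-\delta)^2-O\big((\log n)^{-1/6}\big).
\]
\end{theorem}

Rationality only serves to let an algorithm read $\delta$; a real $\delta$ can be rounded up at an arbitrarily small cost in rate. Since $1-\delta>(1-\delta^{1/j})^j$ for $j\ge2$, the theorem implies all three concatenated tradeoffs of~\cite{KPS25}, and the tradeoff of~\cite{CCS25}, for every $\delta$. We do not claim the quasi-linear encoding and erasure decoding times of~\cite{CCS25}.

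The same method handles $\delta=1-o(1)$.

\begin{theorem}\label{thm:ramsey}
For all integers $n,s$ with $1024\sqrt n\le s\le n$, there is a strongly explicit linear graph code on $n$ vertices, of dimension $\Omega(s^2)$, in which no nonzero graph has a clique or an independent set of size $s$. In particular, its distance exceeds $n-s$.
\end{theorem}

At distance $n-O(d\sqrt n)$, for $1\le d\le\sqrt n$, this gives dimension $\Omega(d^2n)$. The dual-BCH graph codes of~\cite{KPS25}, which are analyzed with the Weil bound, have dimension $\Omega(d\log n)$ there.

\subsection{Techniques}

The concatenated codes of~\cite{KPS25,CCS25} cut the vertex set into disjoint blocks and put an inner codeword between each pair of blocks. A set of vertices can fill some blocks and avoid others, so the inner and the outer code must both be paid for in rate. Moreover, the outer code has to be a symmetric tensor code, and the inner code needs a bipartite notion of distance. Strong explicitness then takes three rounds of concatenation and a brute-force search in~\cite{KPS25}. In~\cite{CCS25} it takes erasure code families built from extractors, which are turned into optimal bipartite codes and nearly-MDS codes.

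We choose the blocks differently, and these ingredients become unnecessary.
\begin{enumerate}
\item The blocks are the lines of a grid, each with about $\sqrt{\log n}$ points. Two lines share at most one vertex, so each line can carry an arbitrary graph of its own.
\item A set of density $\eps$ has density at least $\eps-o(1)$ on almost every line. The outer code therefore only has to survive the loss of a few lines, and a plain Reed--Solomon code of rate $1-o(1)$ suffices.
\item Almost every code in a simple ensemble is a near-optimal graph code on one line. There are enough lines to use the whole ensemble, so nothing has to be searched for.
\end{enumerate}

Each of these tools is known. Placing small graphs on the lines of a finite geometry is a familiar device in Ramsey theory; see, for example, Dudek, Retter, and R\"odl~\cite{DRR14}. Lemma~\ref{lem:lines} is the pairwise independent sampling of Chor and Goldreich~\cite{CG89}. Spreading erasures evenly over inner codes, under an outer code of rate near $1$, is the idea of Alon, Edmonds, and Luby~\cite{AEL95}, and is also used in~\cite{CCS25}. Varying the inner code over Wozencraft's ensemble~\cite{Mas63} is Justesen's idea~\cite{Jus72}. The appendix of~\cite{KPS25} applies it to graph codes, with relative distance bounded away from $1$. Lemma~\ref{lem:ensemble} is the union bound from the existence proof in~\cite{KPS25}, run over an ensemble of Wozencraft's type. Our contribution is the observation that lines are the right blocks for concatenation in this metric.

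\subsection{Concluding remarks and questions}

The error term in Theorem~\ref{thm:main} is much larger than the $O(1/n)$ that random codes achieve, and it would be good to reduce it. Theorem~\ref{thm:ramsey} stops at $s$ of order $\sqrt n$, because a smaller set may meet most lines in at most one point. Is there a strongly explicit code of dimension $\Omega(s^2)$ for $s=n^{0.49}$?

\paragraph{Organization of this paper:}
Section~\ref{sec:basics} fixes conventions, and Section~\ref{sec:ensemble} describes the inner codes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lines}, and Theorem~\ref{thm:ramsey} in Section~\ref{sec:ramsey}.

\section{Graph codes: Preliminaries}\label{sec:basics}

\paragraph{Graphs.}
Graphs on $[n]$ are vectors in $\F_2^{\binom n2}$, and $\alpha(G)$ is the independence number of $G$. Vertex covers are the complements of independent sets, so $\dgraph(G,H)=n-\alpha(G+H)$. Hence a linear code has distance greater than $n-s$ exactly when $\alpha(G)<s$ for all its nonzero graphs $G$.

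\paragraph{Upper bound.}
If this holds for an integer $s\le n$, then restriction to any $s$ vertices is injective on the code, so the dimension is at most $\binom s2$. This is the bound of~\cite{YY19}. It shows that Theorem~\ref{thm:main} is optimal up to $o(1)$, and Theorem~\ref{thm:ramsey} up to a constant factor.

\paragraph{Fields.}
Logarithms are in base $2$. An irreducible polynomial of degree $e$ over $\F_2$ can be found deterministically in time $\poly(e)$~\cite{Sho90}. Using its power basis, we identify $\F_{2^e}$ with the space $\F_2^e$ of $e$-bit strings, and we number its elements $0,\dots,2^e-1$ accordingly. Field operations take time $\poly(e)$.

\section{An ensemble of optimal graph codes}\label{sec:ensemble}

Let $2\le h\le m$ be integers, and put
\[
M=\binom m2,\qquad k=\binom h2-2m .
\]
Assume $k\ge1$. A graph on $[m]$ is a string of $M$ bits, and thus an element of $\F_{2^M}$. We regard $z\in\F_2^k$ as an element of $\F_{2^M}$ by padding it with zeros. Each $a\in\F_{2^M}$ then gives a linear map $z\mapsto az$ from $k$-bit strings to graphs on $[m]$. Call $a$ \emph{good} if $\alpha(az)<h$ for every nonzero $z\in\F_2^k$.

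\begin{lemma}\label{lem:ensemble}
All but at most a $2^{-m}$ fraction of the elements of $\F_{2^M}$ are good.
\end{lemma}

\begin{proof}
For fixed $z\neq0$ and uniform $a$, the product $az$ is a uniformly random graph. A fixed set of $h$ vertices is independent in it with probability $2^{-\binom h2}$. There are at most $2^k$ choices of $z$ and $2^m$ choices of the set, and $2^{k+m-\binom h2}=2^{-m}$.
\end{proof}

\section{Explicit graph codes for every distance: Concatenation along lines}\label{sec:lines}

\subsection{Placing graphs on lines}\label{sec:placing}

Let $q=2^r$ satisfy $\sqrt n\le q\le n/2$, and let $m=\lfloor n/q\rfloor$, so that $2\le m\le q$. Identify the first $mq$ vertices with the \emph{grid} $[m]\times\F_q$. Fewer than $q$ vertices are left over, and they will be isolated in all our graphs. Let $x_1,\dots,x_m$ be the first $m$ elements of $\F_q$. The \emph{lines} are the $q^2$ sets
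\[
\{(i,\;ux_i+v): i\in[m]\},\qquad u,v\in\F_q.
\]
We call them $\ell_0,\dots,\ell_{q^2-1}$, where the $2r$ bits of the index are the bits of $u$ and $v$. Two grid points with different first coordinates lie on exactly one line, which is found by solving for $u$ and $v$.

Given graphs $H_0,\dots,H_{q^2-1}$ on $[m]$, \emph{placing} them on the lines means copying each $H_j$ onto $\ell_j$, with vertex $i$ going to the point of $\ell_j$ whose first coordinate is $i$. No pair of vertices lies on two lines. So the resulting graph on $[n]$ depends linearly on the $H_j$, and the subgraph it induces on $\ell_j$ is exactly $H_j$.

\begin{lemma}\label{lem:lines}
Let $S\subseteq[n]$ contain exactly $\mu q$ grid points, so that $|S|/q-1\le\mu\le m$. For every $\lambda>0$, at most a $\mu/\lambda^2$ fraction of the lines $\ell$ satisfy $|S\cap\ell|\le\mu-\lambda$.
\end{lemma}

\begin{proof}
For uniform $u,v$, the values $ux_i+v$ are uniform and pairwise independent. So $|S\cap\ell|$ is a sum of $m$ pairwise independent indicator variables. Its mean is $\mu$, and its variance is therefore at most $\mu$. Apply Chebyshev's inequality.
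\end{proof}

\subsection{The concatenated code}

Fix $\delta$, write $\eps=1-\delta$, and let $n$ be large. Implied constants in this subsection may depend on $\delta$.

Let $q=2^r$ be the least power of two with $q\ge n/\lfloor\sqrt{\log n}\rfloor$. Then $m=\Theta(\sqrt{\log n})$ and $M=\binom m2\le\log n\le 2r$. For the inner codes take
\[
h=\lfloor\eps m-m^{2/3}\rfloor,\qquad k=\binom h2-2m=\frac{\eps^2m^2}{2}-O(m^{5/3}).
\]
Let the \emph{multiplier} $a_j\in\F_{2^M}$ of the line $\ell_j$ consist of the last $M$ bits of $j$. As $M\le2r$, every element of $\F_{2^M}$ is the multiplier of the same number of lines.

For the outer code take
\[
t=\lceil 2r/k\rceil,\qquad N=\lfloor q^2/t\rfloor,\qquad B=\lceil 2m^{-1/3}q^2\rceil .
\]
Here $t$ is the number of lines that share one outer symbol, $N$ is the outer length, and $B$ will bound the number of lines we lose. Since $k=\Theta(\log n)$, we have $t=O(1)$, and so $B<N$. Also $N\le q^2\le2^{tk}$.

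\begin{code}[$\Clines(n,\delta)$]\label{code:lines}
A message is a polynomial $f\in\F_{2^{tk}}[X]$ of degree less than $N-B$. Evaluate $f$ at the first $N$ elements of $\F_{2^{tk}}$, and cut each value into $t$ strings of $k$ bits. List these strings in order, followed by zero strings if needed, as $z_0,\dots,z_{q^2-1}$. The codeword $G_f$ is obtained by placing the graph $a_jz_j$ on the line $\ell_j$, for every $j$.
\end{code}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $f\mapsto G_f$ is $\F_2$-linear.

\textbf{Distance.} Let $f\ne0$, and let $S\subseteq[n]$ have size at least $\eps n$. We show that $S$ contains an edge of $G_f$. Discard two kinds of lines.
\begin{itemize}
\item Lines whose multiplier is not good. By Lemma~\ref{lem:ensemble}, there are at most $2^{-m}q^2$ of them.
\item Lines with at most $h-1$ points of $S$. In the notation of Lemma~\ref{lem:lines} we have $\eps m-1\le\mu\le m$, so $h-1\le\mu-m^{2/3}$. By that lemma there are at most $m^{-1/3}q^2$ such lines.
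\end{itemize}
At most $B$ lines are discarded in all. But $f$ has fewer than $N-B$ roots, so more than $B$ of its $N$ values are nonzero, and hence more than $B$ of the strings $z_j$ are nonzero. Choose $j$ such that $z_j\neq0$ and $\ell_j$ was not discarded. Then $\alpha(a_jz_j)<h\le|S\cap\ell_j|$, so $S\cap\ell_j$ contains an edge.

Thus $\alpha(G_f)<\eps n$ for all $f\ne0$. It follows that $f\mapsto G_f$ is injective and that the distance exceeds $\delta n$.

\textbf{Rate.} The dimension is $tk(N-B)\ge k(q^2-t-tB)=kq^2\,(1-O(m^{-1/3}))$, while $\binom n2\le(m+1)^2q^2/2$. So
\[
R\ \ge\ \frac{2k}{(m+1)^2}\,\big(1-O(m^{-1/3})\big)\ =\ \eps^2-O\big((\log n)^{-1/6}\big).
\]

\textbf{Strong explicitness.} The parameters and the three fields, each of degree $O(\log n)$, can be computed in time $\poly(\log n)$. As a basis take the graphs $G_f$ with $f=\beta X^e$, where $0\le e<N-B$ and $\beta$ runs over the power basis of $\F_{2^{tk}}$. Given two vertices, find the line $\ell_j$ through them. If there is none, or if $j\ge tN$, they are not adjacent. Otherwise evaluate $\beta X^e$ at the field element numbered $\lfloor j/t\rfloor$ by repeated squaring, extract $z_j$, and read the required bit of $a_jz_j$. This takes time $\poly(\log n)$.
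\end{proof}

\section{Explicit graph codes with distance near \texorpdfstring{$n$}{n}: Cliques on lines}\label{sec:ramsey}

If a constant factor in the rate may be lost, then each line need only carry one bit: a complete graph or an empty one. The lines can then be as long as $\sqrt n$. For the outer code we use Justesen's code~\cite{Jus72}, and we include his argument.

\begin{lemma}\label{lem:justesen}
Let $b\ge5$ and $L=2b\cdot2^b$. For $f\in\F_{2^b}[X]$ of degree less than $2^{b-1}$, let $J(f)\in\F_2^L$ be the list of the pairs $(f(y),\,yf(y))$ over all $y\in\F_{2^b}$. If $f\ne0$, then $J(f)$ has Hamming weight at least $L/80$.
\end{lemma}

\begin{proof}
More than $2^{b-1}$ elements $y$ have $f(y)\neq0$. Their pairs are distinct, since the ratio of the two entries is $y$. The number of $2b$-bit strings of weight at most $b/10$ is at most $2^{2b\,h_2(1/20)}\le2^{0.6b}\le2^{b-2}$, where $h_2$ is the binary entropy function. So at least $2^{b-2}$ pairs have weight above $b/10$, and $2^{b-2}\cdot b/10=L/80$.
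\end{proof}

Let $1024\sqrt n\le s\le n$, and let $q$ be the power of two with $s/1024<q\le s/512$. Then $1024\le\sqrt n<q\le n/2$, so the grid of Section~\ref{sec:placing} is defined. Let $b$ be the largest integer with $L=2b\cdot 2^b\le q^2/2$. Then $b\ge5$, and increasing $b$ by one multiplies $L$ by at most $12/5$, so $L>q^2/5$.

\begin{code}[$\Ccliques(n,s)$]\label{code:cliques}
For $f$ as in Lemma~\ref{lem:justesen}, pad $J(f)$ with zeros to length $q^2$. Place the complete graph on $\ell_j$ if bit $j$ is $1$, and the empty graph if it is $0$.
\end{code}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
The encoding is $\F_2$-linear. Let $f\ne0$. By Lemma~\ref{lem:justesen}, more than $q^2/400$ lines carry the bit $1$. Because of the padding, at least $q^2/2$ lines carry the bit $0$.

Let $S$ be a set of $s$ vertices, and apply Lemma~\ref{lem:lines} with $\lambda=\mu-1$. Since $\mu\ge511$, the fraction of lines with at most one point of $S$ is at most $\mu/(\mu-1)^2<1/400$. So $S$ has two points on some line carrying $1$, and two points on some line carrying $0$. Hence $S$ is neither an independent set nor a clique.

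In particular the encoding is injective, and the dimension is $b\,2^{b-1}=L/4>q^2/20=\Omega(s^2)$. For strong explicitness, take the basis given by $f=\beta X^e$ as before. Deciding adjacency amounts to finding the line through two vertices and computing at most one bit of a pair $(\beta y^e,\beta y^{e+1})$, which takes time $\poly(\log n)$.
\end{proof}

\begin{thebibliography}{AGKMS23}

\bibitem[AEL95]{AEL95}
N.~Alon, J.~Edmonds, and M.~Luby.
Linear time erasure codes with nearly optimal recovery.
In \emph{Proc.\ 36th FOCS}, pages 512--519, 1995.

\bibitem[AGKMS23]{AGKMS23}
N.~Alon, A.~Gujgiczer, J.~K\"orner, A.~Milojevi\'c, and G.~Simonyi.
Structured codes of graphs.
\emph{SIAM J.\ Discrete Math.}, 37(1):379--403, 2023.

\bibitem[CCS25]{CCS25}
Y.~Chen, M.~Cheraghchi, and N.~Shagrithaya.
Optimal erasure codes and codes on graphs.
arXiv:2504.03090, 2025.

\bibitem[CG89]{CG89}
B.~Chor and O.~Goldreich.
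On the power of two-point based sampling.
\emph{J.\ Complexity}, 5(1):96--106, 1989.

\bibitem[DRR14]{DRR14}
A.~Dudek, T.~Retter, and V.~R\"odl.
On generalized Ramsey numbers of Erd\H{o}s and Rogers.
\emph{J.\ Combin.\ Theory Ser.~B}, 109:213--227, 2014. arXiv:1309.4521.

\bibitem[Jus72]{Jus72}
J.~Justesen.
A class of constructive asymptotically good algebraic codes.
\emph{IEEE Trans.\ Inform.\ Theory}, 18(5):652--656, 1972.

\bibitem[KPS25]{KPS25}
S.~Kopparty, A.~Potukuchi, and H.~Sha.
Error-correcting graph codes.
In \emph{Proc.\ 16th ITCS}, LIPIcs 325, pages 67:1--67:20, 2025. arXiv:2406.13867.

\bibitem[Mas63]{Mas63}
J.~L.~Massey.
\emph{Threshold Decoding}.
Technical report, MIT Research Laboratory of Electronics, 1963.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Math.\ Comp.}, 54(189):435--447, 1990.

\bibitem[YEY20]{YEY20}
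L.~Yohananov, Y.~Efron, and E.~Yaakobi.
Double and triple node-erasure-correcting codes over complete graphs.
\emph{IEEE Trans.\ Inform.\ Theory}, 66(7):4089--4103, 2020.

\bibitem[YY19]{YY19}
L.~Yohananov and E.~Yaakobi.
Codes for graph erasures.
\emph{IEEE Trans.\ Inform.\ Theory}, 65(9):5433--5453, 2019.

\bibitem[Zab26]{Zab26}
A.~L.~Zabokritskiy (Yohananov).
Binary multiple-node-erasure-correcting codes over complete graphs: constructions, $q$-ary metric balls, and duality.
arXiv:2609.01474, 2026.

\end{thebibliography}

\end{document}
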